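\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Hy{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\m{{\mathfrak m}}
\def\Isom{\operatorname{Isom}}
\def\Ker{\operatorname{Ker}}
\def\Out{\operatorname{Out}}
\def\Stab{\operatorname{Stab}}
\def\GL{\operatorname{GL}}
\def\PU{\operatorname{PU}}
\def\vol{\operatorname{vol}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}

\begin{document}
\title[Isometry groups and volumes]{Isometry Groups and Volumes of Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $d(G)$ its minimal number of generators. We prove
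that in each dimension $n\ge2$ the least volume of a compact hyperbolic manifold
with full isometry group $G$ is $d(G)|G|$, up to factors depending only on $n$.
The orientation preserving subgroup can be prescribed as well. For $n\ge4$ and
$V$ above this threshold, the number of such manifolds of volume at most $V$ is
$V^{\Theta(V/|G|)}$, uniformly in $G$. A commensurability class of real or complex
hyperbolic manifolds realizes all finite groups within this volume bound if and
only if its lattices are large. In particular, every finite group is the isometry
group of a compact complex hyperbolic threefold.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real or complex hyperbolic space of dimension $n\ge2$ over its field;
we write $\Hy^n$ for the real one. Put $H=\Isom(X)$. The identity component $H^+$
has index two in $H$. It consists of the orientation preserving isometries in the
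real case and of the holomorphic ones in the complex case. A torsion-free lattice
$B\le H$ defines a manifold $W=B\backslash X$ with finite isometry group
$N_H(B)/B$. If $B\le H^+$, we put $\Isom^+(W)=N_{H^+}(B)/B$.

Belolipetsky and Lubotzky~\cite{BL} proved that for each $n\ge2$, each finite group
$G$ is the isometry group of infinitely many compact hyperbolic $n$-manifolds. This
followed work of Greenberg~\cite{Gr} on surfaces, of Kojima~\cite{Ko} on
$3$-manifolds, and of Long and Reid~\cite{LR} on the trivial group. The manifolds
of~\cite{BL} are non-arithmetic. Their method was recently extended by Belolipetsky
and Cheetham-West~\cite{BC} to arithmetic manifolds of the simplest type, and by
Lubotzky and Stover~\cite{LS} to certain non-arithmetic complex hyperbolic surfaces.

We are concerned with three problems from the closing remarks of~\cite{BL}. The
first is to estimate the least volume $f(n,G)$ of a compact hyperbolic $n$-manifold
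with isometry group $G$. Write $d(G)$ for the minimal number of generators of $G$,
with the convention $d(\{1\})=1$. Costantino, Frigerio, Martelli and
Petronio~\cite{CFMP} showed that $f(3,G)\le C|G|^9$. For non-compact $4$-manifolds,
Kolpakov and Slavich~\cite{KS} obtained the volume bound $C\,d(G)^2|G|$, together with a
super-exponential lower bound on the number of examples for a fixed $G$. The second
problem, due to P.~M.~Neumann, is to realize $G$ with a given subgroup of index two
as $\Isom^+$. The third is to treat complex hyperbolic manifolds.

Our main result determines the order of magnitude of $f(n,G)$, answers Neumann's
question, and counts the solutions.

\begin{theorem}\label{main}
For every $n\ge2$ there are constants $c,C>0$ such that the following holds for
every finite group $G$ and every subgroup $G^+\le G$ of index at most two.

\noindent
(a) A compact hyperbolic $n$-manifold with isometry group $G$ has volume at least
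$c\,d(G)|G|$.

\noindent
(b) If $V\ge C\,d(G)|G|$, there are at least $V^{cV/|G|}$ pairwise non-isometric
compact orientable hyperbolic $n$-manifolds $W$ of volume at most $V$ admitting an
isomorphism $\Isom(W)\to G$ which takes $\Isom^+(W)$ onto $G^+$. They can be chosen
arithmetic, with $G$ acting freely.

\noindent
(c) If $n\ge4$ and $V\ge2$, at most $V^{CV/|G|}$ compact hyperbolic $n$-manifolds
of volume at most $V$ have isometry group $G$.
\end{theorem}

The construction in (b) is not tied to a particular family of lattices. Recall that
a group is {\it large} if some finite index subgroup has a non-abelian free
quotient. Call a normal subgroup $M$ of a lattice $\Delta$ {\it rigid} if
\begin{equation}\label{rigid}
h\in H,\quad h^{-1}Mh\le\Delta\qquad\Longrightarrow\qquad h\in\Delta .
\end{equation}
We take commensurability classes up to conjugation in $H$, and say that
$B\backslash X$ belongs to a class if $B$ does.

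\begin{theorem}\label{classes}
For a commensurability class $\cC$ of real or complex hyperbolic lattices, cocompact
or not, the following are equivalent.
\begin{itemize}
\item[(i)] The lattices in $\cC$ are large.
\item[(ii)] Some torsion-free lattice $\Delta\le H^+$ in $\cC$ has a rigid normal
subgroup $M$ with $\Delta/M$ free of rank four.
\item[(iii)] There are $c,C>0$ such that for every finite $G$ and every
$V\ge C\,d(G)|G|$, the class $\cC$ contains at least $V^{cV/|G|}$ pairwise
non-isometric manifolds $W$ of volume at most $V$ with $\Isom(W)=\Isom^+(W)\cong G$.
\item[(iv)] There is $C>0$ such that every finite $G$ is the isometry group of a
manifold in $\cC$ of volume at most $C\,d(G)|G|$.
\end{itemize}
\end{theorem}

The lattices used in \cite{BL}, \cite{BC} and \cite{LS} are all large, so this
theorem contains the realization theorems of these papers. It also reaches classes
which they do not treat, and gives the next case of the third problem.

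\begin{cor}\label{cor}
Every finite group is the full isometry group of infinitely many manifolds
commensurable with any given hyperbolic $3$-manifold of finite volume. It is also the
full isometry group, and the group of holomorphic automorphisms, of infinitely many
compact complex hyperbolic manifolds of complex dimension three.
\end{cor}

Here is an outline of the argument. In \cite{BL,BC,LS} one fixes $G$ and then shows by
counting that some subgroup of very large index has no unwanted symmetries. We remove
the unwanted symmetries once, before $G$ is chosen. If $M$ is rigid, every isometry
between covers of $\Delta\backslash X$ coming from the free group $\Delta/M$ is
induced by an element of that free group. Efficient covers can then be written down
explicitly.

To find a rigid subgroup we start from an arbitrary free quotient. The normalizer of
its kernel is a lattice, so the symmetries to be removed lie in a virtually free
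group. Most of them are detected on the homology of a free subgroup. The remaining ones
centralize this subgroup, and we remove them by passing to the graph of a homomorphism
to a finite group. This device is taken from~\cite{LS}, and the use of a congruence
quotient with trivial centralizer goes back to~\cite{BL}. As in~\cite{BC}, we deal with
dense commensurators by confining the problem to finitely many lattices.

Part (c) of Theorem~\ref{main} requires counting the orbifolds $W/G$. We extend the
upper bound of Burger, Gelander, Lubotzky and Mozes~\cite{BGLM} from torsion-free
lattices to cocompact lattices with torsion. For this we compare the growth of orbital
integrals with the polynomial growth of abelian groups, an idea used for arithmetic
lattices by Fr\k{a}czyk, Hurtado and Raimbault~\cite{FHR}.

Section~2 contains lemmas on free groups and lattices. Rigid subgroups are constructed
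in \S3 and the manifolds in \S4. The upper bound is proved in \S5, and \S6 records two
consequences and some open questions.

\section{Group theoretic preliminaries}

\subsection{}
We start with {\it free and virtually free groups}. We will use repeatedly that a free
factor $L$ of a free group $K$ is malnormal: $L\cap k^{-1}Lk=\{1\}$ for $k\in K\smallsetminus L$.

\begin{lemma}\label{vfree}
Let $R$ be a group with a finite index normal subgroup $K_0$ which is free of finite rank
at least two. Let $E$ be the set of elements of $R$ whose centralizer has finite index.

\noindent
(a) $E$ is a finite normal subgroup and $K_0E=K_0\times E$. Every finite subgroup whose
normalizer has finite index lies in $E$.

\noindent
(b) There are a finite index subgroup $K\le K_0$, normal in $R$, and a decomposition
$K=L*\langle t\rangle$, with $t\ne1$ and $L$ of rank at least $|E|$, such that every $g\in R$ with
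$g^{-1}Lg\le L$ lies in $LE$.
\end{lemma}

\begin{proof}
(a) The set $E$ is a normal subgroup which meets $K_0$ trivially. So it is finite and
commutes with $K_0$. The last assertion holds because the centralizer of a finite
subgroup has finite index in its normalizer.

(b) Shrinking $K_0$, we may assume that its rank exceeds $|E|$. Put
$K=K_0^3[K_0,K_0]$. Every element of $R$ has finite order in $\Out(K)$, and the kernel of
the action of $\Out(K)$ on $H_1(K,\Z)$ is torsion-free~\cite{BT}. Since $C_R(K)=E$, it
follows that the finite group $R/KE$ acts faithfully on $H_1(K,\Q)$.

No $g\in R$ acts as $-1$. Such a $g$ would be central in $R/KE$, which contains $K_0/K$.
But it would also act as $-1$ on the quotient $H_1(K_0,\Q)$ of $H_1(K,\Q)$, and so invert
the non-trivial $3$-group $K_0/K$.

Thus no non-trivial element of $R/KE$ acts as a scalar. Avoiding finitely many proper
subspaces of $H^1(K,\Q)$, choose an epimorphism $\chi:K\to\Z$ which is not an eigenvector
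of any such element. By Nielsen transformations, $K$ has a basis $u_1,\dots,u_r,t$ with
$\chi(u_i)=0$ and $\chi(t)=1$. Put $L=\langle u_1,\dots,u_r\rangle$. If $g^{-1}Lg\le L$,
then $g$ preserves the hyperplane $\chi=0$ in $H_1(K,\Q)$, so $g=ke$ with $k\in K$ and
$e\in E$. Then $k^{-1}Lk\le L$, and hence $k\in L$.
\end{proof}

The next lemma is a variant of M.~Hall's theorem.

\begin{lemma}\label{hall}
Let $K=L*\langle t\rangle$ be free of finite rank, with both factors non-trivial. Let
$L_1,\dots,L_m$ be subgroups of $K$, none of which is conjugate into $L$. Then there is a
finite index subgroup $A=L*F$ of $K$, with $F$ of rank at least four, such that $A$
contains an odd power of $t$, the group $L$ fixes exactly one point of $K/A$, and no $L_i$ fixes a
point of $K/A$.
\end{lemma}

\begin{proof}
Each $L_i$ contains an element $z_i$ which is not conjugate into $L$. Otherwise all
elements of $L_i$ are elliptic on the Bass--Serre tree of the free product. A non-trivial
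elliptic element fixes exactly one vertex, and the product of two with different fixed
vertices is hyperbolic. So $L_i$ would lie in a single conjugate of $L$.

Fix a basis of $L$ and add $t$ to it. The cyclically reduced form of each $z_i$ involves
$t^{\pm1}$. Let $\ell\ge3$ bound the lengths of these words. Choose a finite quotient $Q$
of $K$ in which $t$ has even order and all non-trivial words of length at most $\ell$
survive. In the labelled Cayley graph of $Q$, subdivide one $t$-edge into two $t$-edges by
a new vertex $*$, and call the result $Y$. Attach at $*$ one loop for each basis element
of $L$. We obtain the Schreier graph of a transitive action of $K$. Let $A$ be the
stabilizer of $*$.

Then $A=L*\pi_1(Y,*)$, and $\pi_1(Y,*)$ has rank greater than $|Q|\ge4$. The $t$-cycle
through $*$ has odd length, and $*$ is the only vertex fixed by $L$. A fixed point of $z_i$
would give a cyclically reduced closed path of length at most $\ell$ containing a $t$-edge.
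Either this path lies in $Y$, or a segment of it between two cyclically consecutive uses
of the attached loops is a non-trivial reduced closed path in $Y$. Both are impossible,
since the girth of $Y$ exceeds $\ell$.
\end{proof}

\subsection{}
Next we consider {\it normal subgroups of lattices}. We regard $H$ as a group of real
matrices. In the real case it is the group preserving the form
$\langle x,x\rangle=x_1^2+\dots+x_n^2-x_0^2$ and each sheet of the hyperboloid
$\langle x,x\rangle=-1$. In the complex case we use the adjoint representation on
$\mathfrak{su}(n,1)$. Both representations are faithful, and absolutely irreducible on
$H^+$. The centralizer of $H^+$ in $H$ is trivial. Let $w:H\to\{\pm1\}$ be the character
with kernel $H^+$. Recall that lattices in $H$ are finitely presented.

\begin{lemma}\label{finite}
Let $M$ be a non-trivial normal subgroup of a lattice $\Gamma\le H$.

\noindent
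(a) The Zariski closure of $M$ contains $H^+$, and $M$ spans the full matrix algebra.

\noindent
(b) The set $\{h\in H\mid h^{-1}Mh\le\Gamma\}$ is a finite union of cosets $h\Gamma$. In
other words, $M$ has finitely many fixed points in $H/\Gamma$.

\noindent
(c) $N_H(M)$ is a lattice, and it contains every $h\in H$ with $h^{-1}Mh\le M$.

\noindent
(d) {\rm (cf.\ \cite[\S3]{BC})} Only finitely many lattices contain $\Gamma$.
\end{lemma}

\begin{proof}
(a) By the Borel density theorem, the Lie algebra of the Zariski closure of $M$ is an ideal
in the simple Lie algebra of $H$. If it were zero, $M$ would be finite. It would then be
centralized by a lattice, hence by $H^+$, and so be trivial. The second assertion follows
from Burnside's theorem.

(b) The fixed set is closed, so it suffices to show that it is discrete and relatively
compact. Suppose that $h_j\to h$ and $h_j^{-1}Mh_j\le\Gamma$. For each $y\in M$ we have
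$h_j^{-1}yh_j=h^{-1}yh$ for large $j$, as $\Gamma$ is discrete. Applying this to finitely many
$y$ spanning the matrix algebra, we get $h_j=h$ for large $j$. This proves discreteness.

The group $M$ is non-elementary, so it contains a loxodromic element $y$. Let $x$ be a point
on its axis. If $h\Gamma$ is fixed, the image of $h^{-1}x$ in $\Gamma\backslash X$ lies on a
closed geodesic whose length is at most the translation length of $y$. Every closed geodesic meets
the compact complement of a fixed system of cusp neighborhoods. So the image of $h^{-1}x$, and
with it $h\Gamma$, stays in a compact set.

(c) By (b), $\Gamma$ has finite index in $N_H(M)$. If $h^{-1}Mh\le M$, then $M$ fixes
$h^j\Gamma$ for all $j\ge0$. So $h^j\in\Gamma$ for some $j>0$, and
$M=h^{-j}Mh^j\le h^{-1}Mh$.

(d) Covolumes of lattices in $H$ are bounded below by the Kazhdan--Margulis theorem. Hence a
lattice containing $\Gamma$ normalizes a subgroup of $\Gamma$ of bounded index. There are
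finitely many such subgroups, and by (c) each has finite index in its normalizer.
\end{proof}

\subsection{}
The last ingredient is a {\it congruence quotient} which detects torsion and orientation and
has no center.

\begin{lemma}\label{cong}
Let $M$ be as in Lemma~\ref{finite} and let $\Lambda\le H$ be a finitely generated group
containing $M$, not necessarily discrete. Then $\Lambda$ has a torsion-free normal subgroup
$\Theta\le H^+$ of finite index such that the image of $M$ in $\Lambda/\Theta$ has trivial
centralizer.
\end{lemma}

\begin{proof}
Choose a finitely generated subring $\cO$ of $\R$ which contains $1/2$ and the entries of all
elements of $\Lambda$, and over which $M$ spans the matrix algebra. We enlarge it as follows.
In the real case, write generators of $\Lambda$ as products of reflections in vectors $v$ with
$\langle v,v\rangle=1$, and adjoin the coordinates of these vectors. In the complex case,
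consider the non-zero real cubic form $\kappa(Z)=i\tr(Z^3)$ on $\mathfrak{su}(n,1)$. It satisfies
$\kappa\circ h=w(h)\kappa$. Adjoin the non-zero coefficients of $\kappa$ and of the Lie bracket,
and their inverses.

There are maximal ideals $\m$ of $\cO$, of infinitely many residue characteristics, such that
$-1$ is not a square in the finite field $\cO/\m$. Indeed, a system of polynomial equations over
$\Z$ with a real solution has a real algebraic solution. So $\cO$ has a homomorphism to a ring of
$S$-integers of a number field $k\subset\R$. By Chebotarev's theorem infinitely many primes of $k$ are
inert in $k(\sqrt{-1})$, and we pull back those which are odd and lie outside $S$.

Fix such an $\m$ and let $\Lambda(\m)$ be the kernel of reduction. It lies in $H^+$, because
$w=\det$ in the real case and $\kappa\circ h=w(h)\kappa$ in the complex case. Suppose that
$\lambda\in\Lambda$ commutes with $M$ modulo $\m$. Then its reduction is a scalar. In the complex
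case this scalar preserves a non-zero bracket, so it is $1$. In the real case it is $\pm1$. The
reduction of $\lambda$ has trivial spinor norm by the choice of $\cO$. The scalar $-1$ is the
product of the reflections in the coordinate vectors, so its spinor norm is the non-square $-1$.
In both cases, therefore, $\lambda\in\Lambda(\m)$.

If $\lambda\in\Lambda(\m)$ has prime order $p$, then $1+\lambda+\dots+\lambda^{p-1}$ is a singular
matrix congruent to the scalar $p$, so $p\in\m$. Hence we can take
$\Theta=\Lambda(\m)\cap\Lambda(\m')$ for two such ideals of different residue characteristics.
\end{proof}

\section{The main algebraic result}

In this section we turn an arbitrary free quotient into one with rigid kernel.

\begin{theorem}\label{alg}
Let $\Gamma\le H$ be a lattice and let $M_0$ be a non-trivial normal subgroup with $\Gamma/M_0$
non-abelian free. Then there are a torsion-free lattice $\Delta$ commensurable with $\Gamma$ and
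a rigid normal subgroup $M$ of $\Delta$ such that $\Delta/M$ is free of rank four, $M\le H^+$, and
$w(\Delta)=w(M_0)$.
\end{theorem}

\begin{proof}
{\bf Step 1:} {\it A virtually free quotient.}
Let $\Lambda$ be the group generated by all lattices containing $\Gamma$. It is finitely generated
by Lemma~\ref{finite}(d). The group $M_0^+=M_0\cap H^+$ is normal in $\Gamma$, and it is non-trivial since
$M_0$ is infinite. Let $\Theta$ be given by Lemma~\ref{cong} for $M_0^+$ and $\Lambda$.

Consider the subgroups $M_1\le\Theta$ which are normalized by $\Gamma$ and contain $M_0\cap\Theta$
with finite index. For each of them $M_1\Gamma$ is a lattice containing $\Gamma$. The image of
$M_1\cap\Gamma$ in $\Gamma/M_0$ is finite, hence trivial, so $M_1\cap\Gamma=M_0\cap\Theta$. The
index $[M_1:M_0\cap\Theta]=[M_1\Gamma:\Gamma]$ is therefore bounded. Fix $M_1$ for which it is
largest.

By Lemma~\ref{finite}(c), $N=N_H(M_1)$ is a lattice. It contains $\Gamma$, so $N\le\Lambda$. Put
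$R=N/M_1$. The image of $\Gamma\cap\Theta$ has finite index in $R$ and is isomorphic to a finite index
subgroup of $\Gamma/M_0$. Let $K_0$ be its normal core in $R$, and take $E$ and $K=L*\langle t\rangle$
from Lemma~\ref{vfree}. The character $w$ descends to $R$ and is trivial on $K$. The image of $M_0$ in
$R$ is finite and normalized by the image of $\Gamma$, so it lies in $E$. Finally, let $\widetilde E$ be the preimage of
$E$ in $N$. The group $\widetilde E\cap\Theta$ is one of the subgroups considered above, so by
maximality
\begin{equation}\label{max}
\widetilde E\cap\Theta=M_1 .
\end{equation}

\medskip\noindent
{\bf Step 2:} {\it Passing to a graph.}
Since $L$ has rank at least $|E|$, there is a homomorphism $\beta:K\to E$ which maps $L$ onto the image
of $M_0^+$. We let $\beta(t)$ be the image of an element of $M_0$, chosen outside $H^+$ if there is one.
Let $\Delta_1$ be the preimage in $N$ of the subgroup
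$$\{k\beta(k)\mid k\in K\}\le K\times E .$$
It has finite index in $N$, and projection to $K$ gives an epimorphism $\varphi_1:\Delta_1\to K$ with kernel
$M_1$. As $M_1$ and $K$ are torsion-free, so is $\Delta_1$. On $\Delta_1$ we have
$w=w\circ\beta\circ\varphi_1$. In particular, the subgroup $P=\varphi_1^{-1}(L)$ lies in $H^+$.

\medskip\noindent
{\bf Step 3:} {\it If $h\in H$ and $h^{-1}Ph\le P$, then $h\in P$.}
The group $\Delta_1$ permutes the fixed points of $M_1$ in $H/\Delta_1$. There are finitely many by
Lemma~\ref{finite}(b), and $h\Delta_1$ is one of them. So its stabilizer $\Delta_2$ has finite index in
$\Delta_1$. The group $h^{-1}\Delta_2h$ is a lattice contained in $\Delta_1$, so it also has finite index,
and it normalizes $h^{-1}M_1h$. Thus the subgroup $\varphi_1(h^{-1}M_1h)$ of $L$ is normalized by a non-zero
power of $t$. By malnormality it is trivial. This means $h^{-1}M_1h\le M_1$, and Lemma~\ref{finite}(c) gives
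$h\in N$.

Let $g$ be the image of $h$ in $R$. It conjugates $\{l\beta(l)\mid l\in L\}$ into itself. Both $K$ and $E$ are
normal in $R$, so $g^{-1}Lg\le L$, and $g\in LE$ by Lemma~\ref{vfree}(b). After multiplying $h$ on the left by an
element of $P$, we may assume that $g\in E$. For $l\in L$ we then have
$$g^{-1}\,l\beta(l)\,g=l\cdot g^{-1}\beta(l)g .$$
This element lies in the graph of $\beta$, so $g$ centralizes $\beta(L)$. Hence $h$ commutes with $M_0^+$ modulo
$M_1\le\Theta$. As $h\in\Lambda$, the choice of $\Theta$ gives $h\in\Theta$. By~\eqref{max}, $h\in M_1\le P$.

\medskip\noindent
{\bf Step 4:} {\it Putting $P$ into the kernel.}
Since $P\ge M_1$, it has finitely many fixed points in $H/\Delta_1$. Let these be
$h_0\Delta_1,\dots,h_m\Delta_1$, with $h_0=1$, and put $L_i=\varphi_1(h_i^{-1}Ph_i)$. For $i\ge1$ the group $L_i$ is not
conjugate into $L$ in $K$. Otherwise $(h_i\delta)^{-1}P(h_i\delta)\le P$ for some $\delta\in\Delta_1$, and Step~3 would
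give $h_i\in\Delta_1$.

Take $A=L*F$ from Lemma~\ref{hall} and put $\Delta=\varphi_1^{-1}(A)$. Let $M'$ be the kernel of the composite
$\Delta\to A\to F$, where the second map kills $L$. This is the normal closure of $P$ in $\Delta$, so $M'\le H^+$.
Since $A$ contains an odd power of $t$, we have $w(\Delta)=w(M_0)$.

Suppose that $h^{-1}M'h\le\Delta$. Then $P$ fixes $h\Delta_1$, so $h=h_i\delta$ with $\delta\in\Delta_1$, and $L_i$ fixes
the point $\varphi_1(\delta)A$ of $K/A$. By the choice of $A$, this forces $i=0$ and $\varphi_1(\delta)\in A$. Thus
$h\in\Delta$, and $M'$ is rigid.

Choose a basis of $\Delta/M'$ in which $w$ is trivial on all elements except possibly the first. Let $M$ be obtained from
$M'$ by killing all but the first four of them. Then $M\le H^+$, and $M$ is rigid because it contains $M'$.
\end{proof}

\section{Geometric realization}

Let $\Delta$ and $M$ be as in Theorem~\ref{alg}, and let $\varphi:\Delta\to F=\Delta/M$ be the projection. For a subgroup
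$A\le F$ put $W_A=\varphi^{-1}(A)\backslash X$. An isometry $W_A\to W_{A'}$ lifts to an element of $H$ which conjugates
$\varphi^{-1}(A)$ onto $\varphi^{-1}(A')$. By~\eqref{rigid} this element lies in $\Delta$. Therefore $W_A$ and $W_{A'}$ are isometric
exactly when $A$ and $A'$ are conjugate in $F$, and
\begin{equation}\label{isom}
\Isom(W_A)\cong N_F(A)/A .
\end{equation}
All isometries of $W_A$ are deck transformations over $\Delta\backslash X$, so the action is free.

\begin{prop}\label{covers}
There are $c,C>0$, depending only on $v_0=\vol(\Delta\backslash X)$, with the following property. Let $G$ be finite, let
$G^+\le G$ have index $|w(\Delta)|$, and let $V\ge C\,d(G)|G|$. Then at least $V^{cV/|G|}$ pairwise non-isometric manifolds
$W_A$ satisfy $\varphi^{-1}(A)\le H^+$, $\vol(W_A)\le V$ and $(\Isom(W_A),\Isom^+(W_A))\cong(G,G^+)$.
\end{prop}

\begin{proof}
Choose a basis $a,b,u,e$ of $F$ with $w(a)=w(b)=w(u)=1$. Put $Y=G$ if $G^+=G$, and $Y=G\smallsetminus G^+$ otherwise. Let
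$d=d(G)$ and fix generators $g_1,\dots,g_d\in Y$ of $G$. In the second case such generators exist because one member of any
generating set lies in $Y$, and we can multiply the members lying in $G^+$ by it.

Let $m\ge3d$. Given a permutation $\sigma\in S_m$, let $F$ act on $\{1,\dots,m\}$ by
$$a\mapsto(2\;3\,\dots\,m),\qquad b\mapsto(1\;2\,\dots\,m),\qquad u\mapsto\sigma,\qquad e\mapsto1 .$$
The stabilizer $B_\sigma$ of the point $1$ is the free product of $B_\sigma\cap\langle a,b,u\rangle$ and the free group on the
elements $e_j=b^{1-j}eb^{j-1}$, $1\le j\le m$. Given $g_{d+1},\dots,g_m\in Y$, define an epimorphism $\psi:B_\sigma\to G$ to be
trivial on the first factor and to send $e_j$ to $g_j$. Put $A=\Ker\psi$. Note that $a\in A$, and that on $B_\sigma$ the kernel of
$w$ is $\psi^{-1}(G^+)$.

Let $A'\lhd B_{\sigma'}$ be another such subgroup, and suppose that $g^{-1}Ag=A'$ with $g\in F$. Then
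$g^{-1}ag\in B_{\sigma'}$, so $a$ fixes the point $g\cdot1$ in the action defined by $\sigma'$. The only fixed point of $a$ is
$1$. Hence $g\in B_{\sigma'}$ and $A=A'$. Taking $A'=A$ we also get $N_F(A)=B_\sigma$. By~\eqref{isom}, $W_A$ realizes the
pair $(G,G^+)$. Its volume is $m|G|v_0$.

The subgroup $A$ determines its normalizer $B_\sigma$. This determines $\sigma$, since the point $j$ corresponds to the coset
$b^{j-1}B_\sigma$. Also $A$ determines $\psi$, since an automorphism of $G$ fixing $g_1,\dots,g_d$ is trivial. So the number of pairwise
non-isometric manifolds obtained is
$$m!\,|Y|^{m-d}\ \ge\ (m|Y|)^{m/2}\ \ge\ (m|G|/2)^{m/2}.$$
Take $C=\max\{1,3v_0,16v_0^2\}$ and $m=\lfloor V/(v_0|G|)\rfloor$. Then $m\ge3d$ and $m\ge V/(2v_0|G|)$, so
$m|G|/2\ge V^{1/2}$. The proposition follows with $c=1/(8v_0)$.
\end{proof}

For Neumann's question we need a free quotient whose kernel reverses orientation. The following is a variant of Lubotzky's
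construction of free quotients from totally geodesic hypersurfaces~\cite{L1}.

\begin{prop}\label{refl}
If a lattice in $\Isom(\Hy^n)$ contains a reflection in a hyperplane, then some finite index subgroup maps onto the free group of
rank two with a reflection in the kernel.
\end{prop}

\begin{proof}
Take a torsion-free normal subgroup $\Gamma_1\le H^+$ of finite index, and let $\Gamma_2$ be generated by $\Gamma_1$ and the
reflection. The product of two distinct reflections of $\Gamma_2$ lies in $\Gamma_1$ and so has no fixed point. Thus the mirrors
are pairwise disjoint. Let $D$ be a component of their complement and $S$ the set of reflections in its walls. The subgroup $\Omega$
generated by all reflections of $\Gamma_2$ is the free product of the groups $\langle s\rangle$, $s\in S$, and
$\Gamma_2=\Omega\rtimes\Stab(D)$. By Lemma~\ref{finite}(a), $\Omega$ is not virtually cyclic, so $|S|\ge3$.

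Choose a homomorphism $q$ from $\Gamma_2$ to a finite group which separates three elements $s_1,s_2,s_3$ of $S$. The finite index
subgroup $\Omega\rtimes(\Stab(D)\cap\Ker q)$ maps onto the free product $\langle z_1\rangle*\langle z_2\rangle*\langle z_3\rangle$ of
three groups of order two: send $s\in S$ to $z_i$ if $q(s)=q(s_i)$, and kill the other elements of $S$ and the second factor. This is
well defined because conjugation by the second factor permutes $S$ and preserves $q$.

The elements $z_2$, $z_3$, $z_1z_2z_1$, $z_1z_3z_1$ generate a subgroup of index two, which is a free product of four groups of order
two. Killing $z_2$ leaves a free product of three, and this has a free subgroup of rank two and index two. Its preimage is the
required subgroup, and $s_2$ lies in the kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
Gelander~\cite{Ge} proved that the minimal number of generators of a lattice in $H^+$, with or without torsion, is at most a constant
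times its covolume. Passing to a subgroup of index at most two, we get
\begin{equation}\label{rank}
d(\Gamma)\le C_0\vol(\Gamma\backslash\Hy^n)
\end{equation}
for all lattices $\Gamma\le H$, with $C_0=C_0(n)$. If $W=B\backslash\Hy^n$ has isometry group $G$, then $N_H(B)$ maps onto $G$ and has
covolume $\vol(W)/|G|$. This proves~(a).

The form $x_1^2+\dots+x_n^2-\sqrt2\,x_0^2$ over $\Z[\sqrt2]$ defines a cocompact arithmetic lattice in $H$ which contains the reflection
$x_1\mapsto-x_1$. Let $\Gamma$ be the subgroup and $M_0$ the kernel given by Proposition~\ref{refl}. Apply Theorem~\ref{alg} to
$(\Gamma,M_0)$, and also to $(\Gamma\cap H^+,M_0\cap H^+)$. We get two lattices $\Delta$, depending only on $n$, with $|w(\Delta)|=2$ and
$|w(\Delta)|=1$ respectively. Proposition~\ref{covers} now gives~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
Assume (i). Some lattice $\Gamma\le H^+$ in $\cC$ maps onto a free group of rank at least three. After killing one generator the kernel is
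non-trivial, and Theorem~\ref{alg} gives (ii). Proposition~\ref{covers} shows that (ii) implies (iii), and clearly (iii) implies (iv).

Assume (iv). Let $D_1$ be free of rank two, and put $D_{j+1}=D_j^3[D_j,D_j]$ and $G_j=D_1/D_j$. Choose a manifold $B_j\backslash X$ in $\cC$
with isometry group $G_j$ and volume at most $2C|G_j|$. The lattice $N_{H^+}(B_j)$ has covolume at most $4C$, and it maps onto $G_j$ because
$|G_j|$ is odd. The class $\cC$ contains only finitely many conjugacy classes of lattices of bounded covolume in $H^+$. For non-arithmetic classes
this holds because the commensurator is a lattice~\cite{Ma}, and for arithmetic ones it follows from the finiteness theorems of
Wang~\cite{Wa} and Borel~\cite{Bo}. So a single lattice $\Gamma\in\cC$ maps onto infinitely many $G_j$, and hence onto all of them.

There are finitely many epimorphisms $\Gamma\to G_j$ for each $j$, so we can choose them compatibly. Their kernels form a chain
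$\Gamma=\Gamma_1\rhd\Gamma_2\rhd\cdots$ in which $\Gamma_j/\Gamma_{j+1}\cong D_j/D_{j+1}$ is an elementary abelian $3$-group of rank
$1+[\Gamma:\Gamma_j]$. Lackenby \cite[Theorem~1.15]{La} proved that a finitely presented group is large if it has such a chain, with
elementary abelian $p$-quotients and $\inf_j d(\Gamma_j/\Gamma_{j+1})/[\Gamma:\Gamma_j]>0$. This gives~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Lattices in $\Isom(\Hy^3)$ are large, by Agol~\cite{Ag} in the cocompact case and by Cooper, Long and Reid~\cite{CLR} otherwise.
Deraux~\cite{De} found a compact $3$-dimensional Deligne--Mostow ball quotient which retracts, as an orbifold, onto a totally geodesic complex
curve. The corresponding cocompact lattice in $\PU(3,1)$ maps onto a Fuchsian lattice, so it is large. Apply Theorem~\ref{classes}(iii), and
recall that holomorphic automorphisms of a ball quotient are isometries.
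\end{proof}

\section{The upper bound}

In this section $X=\Hy^n$ with $n\ge4$. The constants implied by $O$, $\ll$ and $\gg$ depend only on $n$. We prove the following result and
deduce Theorem~\ref{main}(c).

\begin{theorem}\label{orb}
The number of conjugacy classes of cocompact lattices in $H$ of covolume at most $v$, with torsion allowed, is at most $(v+2)^{O(v)}$.
\end{theorem}

\subsection{}
We first study the elements of a lattice which are close to the identity. For $x\in X$ define a Euclidean norm on $\mathfrak{so}(n,1)$ by
$$\|Z\|_x^2=2\langle Zx,Zx\rangle-\tfrac12\tr(Z^2).$$
At the standard base point this is half the sum of the squares of the entries of $Z$. We have $\|hZh^{-1}\|_{hx}=\|Z\|_x$ for $h\in H$, and
$$\|Z\|_y\le e^{\dist(x,y)}\|Z\|_x,\qquad \dist(x,\exp(Z)x)\le\|Z\|_x .$$
Let $\Gamma$ be a cocompact lattice of covolume $v$. Put
$$D_t(x)=\{Z\mid \exp Z\in\Gamma,\ \|Z\|_x<t\},\qquad m_t(x)=|D_t(x)| .$$
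By the Zassenhaus theorem \cite[Theorem~8.16]{Ra}, there is $\varepsilon=\varepsilon(n)\in(0,1)$ such that $\exp D_\varepsilon(x)$ always lies in a
connected nilpotent Lie subgroup of $H$. We take $\varepsilon$ so small that the logarithm series inverts $\exp$ on the ball $\|Z\|_x<\varepsilon$.

The elements of $\Gamma$ are semisimple, and the semisimple elements of a connected nilpotent algebraic group are central. So the elements of
$\exp D_\varepsilon(x)$ commute, and $D_\varepsilon(x)$ consists of commuting semisimple matrices. Let $\cL_x$ be the additive group they
generate. Then $\exp:\cL_x\to\Gamma$ is a homomorphism, so the vectors of $\cL_x$ of norm less than $\varepsilon$ form the finite set
$D_\varepsilon(x)$. Thus $\cL_x$ is discrete. Its rank is at most the rank $s$ of $\mathfrak{so}(n+1,{\mathbb C})$, and
$$s=\lfloor(n+1)/2\rfloor\le n-2 .$$
This inequality is the reason for assuming $n\ge4$. In dimension at most $s$, a ball of radius $\lambda t$ is covered by $(5\lambda)^s$ open balls of
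radius $t/2$. Hence
\begin{equation}\label{doubling}
m_{\lambda t}(x)\le(5\lambda)^s\,m_t(x)\qquad(\lambda\ge1,\ \lambda t\le\varepsilon).
\end{equation}

For $x,y\in X$ let $S(x,y)=\{\gamma\in\Gamma\mid\dist(x,\gamma y)<2\}$. By compactness and homogeneity, the set $\{h\in H\mid\dist(x,hy)\le2\}$ is
covered by $O(1)$ sets $U$ with $UU^{-1}\subset\exp\{\|Z\|_x<\varepsilon\}$. Therefore
\begin{equation}\label{cover}
S(x,y)\subset\exp(D_\varepsilon(x))\,T\quad\text{for some $T\subset S(x,y)$ with $|T|=O(1)$.}
\end{equation}
In particular $|S(x,x)|\ll m_\varepsilon(x)$. So when a ball of radius $1/2$ is projected to $\Gamma\backslash X$, the fiber through a point $x$
has $O(m_\varepsilon(x))$ points. It follows that the image $\bar B$ of any such ball satisfies
\begin{equation}\label{ball}
\int_{\bar B}m_\varepsilon\gg1 .
\end{equation}

\begin{lemma}\label{growth}
Put $I(t)=\int_{\Gamma\backslash X}(m_t-1)$. If $\lambda\ge2$ and $\lambda t\le\varepsilon$, then $I(\lambda t)\gg\lambda^{n-1}I(t)$.
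\end{lemma}

\begin{proof}
Unfolding the integral gives, for $t\le\varepsilon$,
$$I(t)=\sum_Z\vol\big(\Gamma_Z\backslash\{x\mid\|Z\|_x<t\}\big).$$
Here $Z$ runs over the $\Gamma$-conjugacy classes of non-zero elements of $\bigcup_xD_\varepsilon(x)$, and $\Gamma_Z$ is the centralizer of $Z$ in $\Gamma$. We
compare the two sums term by term.

As $Z$ is semisimple, it is elliptic or loxodromic. If it is elliptic, let $U=\Ker Z$ and $\ell=0$. If it is loxodromic, let $U$ be the plane spanned by its
eigenvectors with real eigenvalues $\pm\ell\ne0$. Then $X\cap U$ is totally geodesic, of dimension $j\le n-2$. Each point outside it is uniquely of the
form $x=\sqrt{1+u^2}\,y+u\nu$, with $y\in X\cap U$, $\nu$ a unit vector in $U^\perp$, and $u>0$. The volume element is
$$(1+u^2)^{(j-1)/2}u^{n-j-1}\,du\,dy\,d\nu .$$
Let $\Phi(u)$ be the integral of the radial factor from $0$ to $u$. For $u\ge1/\sqrt2$ we have $u^{n-1}\ll\Phi(u)\ll u^{n-1}$.

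The restriction of $Z$ to $U^\perp$ is skew-symmetric, with non-zero eigenvalues $\pm i\theta_k$, say. A direct calculation gives
$$\|Z\|_x^2=z^2+q^2u^2,\qquad z^2=\ell^2+\sum_k\theta_k^2,\qquad q^2=2\big(\ell^2+\langle Z\nu,Z\nu\rangle\big),$$
and $0<q\le\sqrt2\,z$. If $t\le z$, then $Z$ contributes nothing to $I(t)$. Otherwise, the condition $\|Z\|_x<t$ on the ray $(y,\nu)$ reads
$u<u_t=\sqrt{t^2-z^2}/q$. Put $u^*=t/q\ge1/\sqrt2$. Then $u_t\le u^*$ and $u_{\lambda t}\ge\lambda u^*/2$, so
$$\Phi(u_{\lambda t})\gg\lambda^{n-1}\Phi(u^*)\ge\lambda^{n-1}\Phi(u_t).$$
The group $\Gamma_Z$ preserves $u$ and permutes the rays. Integrating over a fundamental domain for its action on the pairs $(y,\nu)$ finishes the proof.
\end{proof}

\begin{lemma}\label{small}
We have $1\ll\int_{\Gamma\backslash X}m_\varepsilon\ll v$. Every non-zero $Z\in\cL_x$ satisfies $\|Z\|_x\gg1/v$.
\end{lemma}

\begin{proof}
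The first inequality follows from~\eqref{ball}. Since $s<n-1$, Lemma~\ref{growth} gives a constant $\lambda=\lambda(n)\ge2$ such that, for
$t=\varepsilon/\lambda$, we have $I(\varepsilon)\ge2(5\lambda)^sI(t)$. By~\eqref{doubling},
$$I(\varepsilon)+v\le(5\lambda)^s(I(t)+v).$$
Together these give $I(t)\le v$, and then $\int m_\varepsilon=I(\varepsilon)+v\le2(5\lambda)^sv$. In particular $v\gg1$.

Now let $0\ne Z\in\cL_x$, and put $t=2\|Z\|_x$ and $\lambda=\varepsilon/t$. We must show that $\lambda\ll v$, so we may assume $\lambda\ge2$. On the ball of
radius $1/2$ about $x$ we have $m_t\ge2$, and so $m_t-1\gg\lambda^{-s}m_\varepsilon$ by~\eqref{doubling}. Then \eqref{ball} gives $I(t)\gg\lambda^{-s}$. By
Lemma~\ref{growth}, $v\gg I(\varepsilon)\gg\lambda^{n-1-s}\ge\lambda$.
\end{proof}

\subsection{}
We now describe $\Gamma$ by a presentation chosen from a short list.

\begin{proof}[Proof of Theorem~\ref{orb}]
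Let $\Gamma$ be cocompact of covolume at most $v$. Choose a maximal $1$-separated subset of $\Gamma\backslash X$, with lifts $x_1,\dots,x_k\in X$. By
\eqref{ball} and Lemma~\ref{small}, $k\ll v$. Put $S_{ij}=S(x_i,x_j)$. The orbits $\Gamma x_j$ are at mutual distance at least one, so for each $i$ only $O(1)$ of
the sets $S_{ij}$ are non-empty. Choosing the lifts along a spanning tree, we may assume that the pairs $i,j$ with $1\in S_{ij}$ form a connected graph on
$\{1,\dots,k\}$.

We claim that $\Gamma$ is presented by generators $[\gamma]_{ij}$, for $\gamma\in S_{ij}$, and the relations
\begin{equation}\label{pres}
[1]_{ij}=1,\qquad[\gamma]_{ij}[\gamma']_{jl}=[\gamma\gamma']_{il},
\end{equation}
imposed whenever all the symbols are defined. Consider the cover of $X$ by the open unit balls about the points $\gamma x_i$, indexed by the pairs
$(\gamma,i)$. Its nerve is connected and simply connected. An edge from $(\gamma,i)$ to $(\gamma',j)$ carries the label $[\gamma^{-1}\gamma']_{ij}$, so connectedness
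shows that the $S_{ij}$ generate $\Gamma$. Using $[\gamma]_{ij}^{-1}=[\gamma^{-1}]_{ji}$ and inserting trivial symbols $[1]_{ij}$, we can rewrite any word representing
$\gamma$ as the label of a path from $(1,1)$ to $(\gamma,1)$. If $\gamma=1$, the path is closed, and simple connectedness shows that the word is a consequence
of~\eqref{pres}. This proves the claim.

By Hermite reduction, $\cL_{x_i}$ has a basis for which the product of the norms is at most a constant times the covolume. Cramer's rule and Lemma~\ref{small}
then bound the coordinates of all elements of $D_\varepsilon(x_i)$ in absolute value by an integer $J$, depending only on $n$ and $v$, with $2\le J\ll v$. The basis
and the exponential map give a homomorphism $\alpha_i:\Z^{s_i}\to\Gamma$, where $s_i\le s$. By~\eqref{cover} there are subsets $T_{ij}\subset S_{ij}$ of size $O(1)$
such that every $\gamma\in S_{ij}$ has an expression
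\begin{equation}\label{expr}
\gamma=\alpha_i(p)\,y,\qquad y\in T_{ij},\quad |p|_\infty\le J .
\end{equation}
We include $1$ in $T_{ij}$ whenever $1\in S_{ij}$. Fix one such expression for each $\gamma\in S_{ij}$, taking $p=0$ when $\gamma\in T_{ij}$.

Define a group $\Pi$ as follows. It is generated by copies of the groups $\Z^{s_i}$, whose elements we write as $a_i(p)$, and by symbols $b_{ij}(y)$ for
$y\in T_{ij}$. We impose $b_{ij}(1)=1$ when $1\in T_{ij}$. For each triple $(y,y',y'')\in T_{ij}\times T_{jl}\times T_{il}$ we also impose
\begin{equation}\label{pres2}
a_i(p)\,b_{ij}(y)\,a_j(q)\,b_{jl}(y')=b_{il}(y'')
\end{equation}
for all $(p,q)$ in the set
$$\Sigma=\{(p,q)\mid\ |p|_\infty,|q|_\infty\le2J,\ \ \alpha_i(p)\,y\,\alpha_j(q)\,y'=y''\}.$$
There is an evident homomorphism $\Pi\to\Gamma$. Sending $[\gamma]_{ij}$ to $a_i(p)b_{ij}(y)$, with $p$ and $y$ as in~\eqref{expr}, respects the relations~\eqref{pres}.
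This defines a section $\iota:\Gamma\to\Pi$ whose image contains every $b_{ij}(y)$. Let $p$ be the coordinate vector of an element of $D_\varepsilon(x_i)$. Then
$\alpha_i(p)$ lies in $S_{ii}$; let $\alpha_i(p')y$ be its fixed expression. The relation~\eqref{pres2} for the triple $(y,1,1)$ and the pair $(p'-p,0)$ gives
$a_i(p)=a_i(p')b_{ii}(y)$, which lies in the image of $\iota$. Such vectors $p$ generate $\Z^{s_i}$. So $\iota$ is onto and $\Pi\cong\Gamma$.

It remains to count these presentations. Each $\Sigma$ is empty or is the intersection of the box with a coset of a subgroup of $\Z^{s_i+s_j}$, namely the
stabilizer of $y$ under the action $\gamma\mapsto\alpha_i(p)\gamma\alpha_j(q)$. There are only $J^{O(1)}$ such sets. Indeed, $\Sigma$ is determined by a point
$\sigma\in\Sigma$ and the group $U$ generated by $\Sigma-\sigma$. A maximal independent subset of $\Sigma-\sigma$ can be chosen in $J^{O(1)}$ ways, and it generates a
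finite index subgroup $U'$ of $U$. The torsion subgroup of $\Z^{s_i+s_j}/U'$ has order $J^{O(1)}$, and $U/U'$ is generated by at most $2s$ of its elements.

For a given $k$ there are $(k+1)^{O(k)}$ choices for the set of pairs $(i,j)$ with $T_{ij}\ne\emptyset$. There are $2^{O(k)}$ choices for the numbers $s_i$ and
$|T_{ij}|$ and for the list of trivial symbols. The number of triples is $O(k)$, so there are $J^{O(k)}$ choices for the sets $\Sigma$. Since $k,J\ll v$, we get at most
$(v+2)^{O(v)}$ isomorphism types. By Mostow rigidity, isomorphic cocompact lattices in $H$ are conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Suppose that $W=B\backslash\Hy^n$ has volume at most $V$ and isometry group $G$. Then $\Gamma=N_H(B)$ has covolume at most $v=V/|G|$. In particular $v\gg1$, so
$|G|\ll V$. There are $(v+2)^{O(v)}$ choices for $\Gamma$ up to conjugacy. The group $B$ is the kernel of a homomorphism $\Gamma\to G$, and by~\eqref{rank} there are
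$|G|^{O(v)}$ of these. The number of manifolds is thus at most $(V+2|G|)^{O(v)}=V^{O(V/|G|)}$.
\end{proof}

\section{Remarks}

\subsection{}
It is asked in~\cite{BL} whether, for $n\ge4$, most hyperbolic $n$-manifolds have trivial isometry group. We do not settle this, but our estimates give a weaker
statement: {\it there is $g_0=g_0(n)$ such that, among the compact hyperbolic $n$-manifolds of volume at most $V$, the proportion with more than $g_0$ isometries tends to
zero as $V\to\infty$.}

Indeed, a group on $r$ generators has at most $g^{O(r\log g)}$ normal subgroups of index $g$~\cite{L2}. The function $(\log g)^2/g$ is bounded. So by Theorem~\ref{orb}
and~\eqref{rank}, at most $V^{O(V/g)}2^{O(V)}$ of these manifolds have exactly $g$ isometries. Now sum over $g_0<g\ll V$. For large $g_0$ the result is negligible compared
with the $V^{cV}$ manifolds which Theorem~\ref{main}(b) provides for the trivial group.

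\subsection{}
Formula~\eqref{isom} also holds for subgroups of infinite index. In the proof of Proposition~\ref{covers}, let $F$ act on $\Z$, with $b$ the shift, $a$ a permutation fixing only
$1$, and $u,e$ trivial. The elements $e_j$, $j\in\Z$, can then be sent to generators of any countable group. So for each $n\ge2$ there is one compact hyperbolic $n$-manifold whose
connected covers realize every countable group as a full isometry group. Countable groups were realized by complete hyperbolic surfaces in~\cite{Al} and by complete hyperbolic
$3$-manifolds in~\cite{FM}.

\subsection{}
The first step in the proof of Theorem~\ref{alg} may enlarge the kernel. For this reason our manifolds are commensurable with a given one but need not cover it. We do not know
whether every real or complex hyperbolic manifold of finite volume with large fundamental group has a finite cover with trivial isometry group.

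\subsection{}
Complex hyperbolic manifolds of dimension $n\ge4$ are not covered by Corollary~\ref{cor}. By Theorem~\ref{classes}, a single large cocompact lattice in $\PU(n,1)$, arithmetic or
not, would solve the realization problem in dimension $n$.

\end{document}
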